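# A short proof of selection via propagation in the multi-strain SIR model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ducasse and Nordmann determined which strains invade in a diffusive SIR model with N strains, and found their speeds and final sizes. We give a short, self-contained proof of their theorem. The influence of all competitors on a given strain is summarized by one number, a limit along a single space-time ray. Two elementary lemmas about one strain then give the result by a brief induction. One of the two hypotheses of the original theorem turns out to be unnecessary.

## 1. The theorem

For $t>0$, $x\in\mathbb R$ and $1\le k\le N$, consider

$$
\partial_tS=-S\sum_{l=1}^N\alpha_lI_l,\qquad
\partial_tI_k=d_k\partial_{xx}I_k+(\alpha_kS-\mu_k)I_k,\qquad
\partial_tR_k=\mu_kI_k, \tag{1}
$$

where $d_k,\alpha_k,\mu_k>0$. Initially $S$ equals a constant $S_0>0$, $R_k=0$ and $I_k=I_k^0$. Each $I_k^0$ is continuous, nonnegative, compactly supported and not identically zero.

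As in [DN], we consider the standard classical solution, which is nonnegative and bounded on bounded time intervals. Each $R_k$ is nondecreasing in $t$, and we write $R_k(\infty,x)$ for its limit.

For $\sigma>0$ put

$$
a_k=\frac{\alpha_k}{\mu_k},\qquad g_k(r)=1-e^{-a_kr},\qquad c_k^*(\sigma)=2\sqrt{d_k(\alpha_k\sigma-\mu_k)^+},
$$

and let $\rho_k^*(\sigma)\ge0$ be the largest root of $r=\sigma g_k(r)$. Since $g_k$ is strictly concave, $\rho_k^*(\sigma)>0$ exactly when $c_k^*(\sigma)>0$. For the same reason, for $r>0$,

$$
r\le\sigma g_k(r)\ \Rightarrow\ r\le\rho_k^*(\sigma),\qquad\quad
r\ge\sigma g_k(r)\ \Rightarrow\ r\ge\rho_k^*(\sigma). \tag{2}
$$

The *propagation sequences* are defined recursively, starting from $S_0$ and $A_0=\{1,\dots,N\}$. If $c_k^*(S_{i-1})>0$ for some $k\in A_{i-1}$, let $k_i$ maximize $c_k^*(S_{i-1})$ over $A_{i-1}$. As in [DN, Definition 1.2], this maximizer is assumed to be unique. Set

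$$
c_i=c^*_{k_i}(S_{i-1}),\quad \rho_i=\rho^*_{k_i}(S_{i-1}),\quad S_i=S_{i-1}e^{-a_{k_i}\rho_i},\quad A_i=A_{i-1}\setminus\{k_i\}.
$$

The recursion stops after $p\ge0$ steps, when $c_k^*(S_p)=0$ for all $k\in A_p$.

**Theorem.** *Assume that*

$$
c_k^*(S_{i-1})+c_k^*(S_i)<c_i\qquad\text{for all }k\in A_i \tag{H}
$$

*whenever $1\le i\le p-1$. Then the following hold.*

1. *For $1\le i\le p$ and $c>c_i$,*
$$\sup_{|x|>ct}R_{k_i}(t,x)\to0\quad\text{as }t\to\infty.$$
2. *For $1\le i\le p$, we have $R_{k_i}(\infty,x)\to\rho_i$ as $|x|\to\infty$. Moreover, for $0<c<c_i$,*
$$\sup_{\delta<|x|<ct}|R_{k_i}(t,x)-\rho_i|\to0\quad\text{as }\delta\to\infty,\text{ uniformly in }t.$$
3. *For every other strain $k$, we have $R_k(\infty,x)\to0$ as $|x|\to\infty$.*

### Previous work

The case of one strain is classical; see Källén [K], and Diekmann [D] and Thieme [T] for the related integral equations. For general $N$, the theorem is due to Ducasse and Nordmann [DN, Theorem 1.3], under the additional hypothesis

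$$
\alpha_kS_p<\mu_k\qquad\text{for all }k\in A_p. \tag{H$'$}
$$

Condition (H) prevents a slow front from being accelerated by the favorable region ahead of a faster one. For this phenomenon see [GL] and the survey [LWY].

I know of no proof of the $N$-strain theorem other than that of [DN]. In the arXiv version, to which all numbering refers, it consists of four lemmas and three propositions, organized in two nested inductions. It uses four comparison arguments in domains with moving boundaries. It also quotes a spreading result for a KPP equation with a moving Dirichlet boundary.

### What is new

The proof below has two lemmas and one induction, and quotes no result on spreading or on KPP equations. There are three simplifications.

* **One ray suffices.** Both lemmas describe the competitors by the same hypothesis: the susceptible density they leave tends to $\sigma$ along one ray $x=ct$. No interaction terms have to be tracked, and nothing about the competitors is needed near the origin.
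* **Final sizes come from Fatou's lemma.** The function $R_k$ is an average of the cumulative incidence. This reduces both final-size bounds to the scalar implications (2), in place of the two stationary barriers and the nonlinear moving-boundary problem of [DN]. The same identity gives the speed bound on the whole line, by Gronwall's lemma.
* **Extinction needs no separate proof.** It is the case $\rho^*=0$ of the final-size bound. This also removes (H′), so strains with $\alpha_kS_p=\mu_k$ are now covered.

Several ingredients are borrowed. The induction on the order of arrival, the exponentials $W_v$ and the monotonicity argument behind (3) come from [DN]. Renewal equations for spatial epidemics go back to [D, T], and the use of Fatou's lemma is the fluctuation method of [T, TZ]. The damped sine in Lemma 2 is a standard subsolution; see [LWY, §2].

## 2. One strain among its competitors

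In this section we fix a strain $k$ and drop its index. Define the susceptible density left by its competitors, and its cumulative incidence, by

$$
Q=S_0\exp\Big(-\sum_{l\ne k}a_lR_l\Big),\qquad J(t,x)=\int_0^t\alpha SI(s,x)\,ds .
$$

The first and third equations in (1) give $S=Qe^{-aR}$, so $J=\int_0^tQ\,\partial_s\big(g(R)\big)\,ds$. The function $Q$ is nonincreasing in time and at most $S_0$. Splitting the integral at $t\wedge\tau=\min(t,\tau)$ for the upper bound, we obtain, for all $t,\tau\ge0$,

$$
Q(t,x)\,g(R(t,x))\ \le\ J(t,x)\ \le\ Q(\tau,x)\,g(R(t,x))+S_0\,g(R(t\wedge\tau,x)). \tag{3}
$$

Taking $\tau=0$ shows that $J\le S_0$.

Integrating the equation for $I$ in time gives

$$
\partial_tR-d\,\partial_{xx}R=\mu(I^0+J-R),\qquad R(0,\cdot)=0. \tag{4}
$$

By Duhamel's formula,

$$
R=K(I^0+J),\qquad\text{where}\quad KF(t,x)=\int_0^t\!\!\int_{\mathbb R}P(s,y)\,F(t-s,x-y)\,dy\,ds \tag{5}
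$$

and

$$
P(s,y)=\mu e^{-\mu s}\,\frac{e^{-y^2/(4ds)}}{\sqrt{4\pi ds}} .
$$

The kernel $P$ is a probability density on $(0,\infty)\times\mathbb R$. Hence $0<R\le S_0+\|I^0\|_\infty$ for $t>0$.

**Limits along rays.** Let $F$ be bounded and monotone in $t$. For $c\in[0,\infty]$ write

$$
\underline F[c]=\liminf_{x\to+\infty}F(x/c,x),\qquad \overline F[c]=\limsup_{x\to+\infty}F(x/c,x),
$$

and write $F[c]$ when the two agree. Here $x/0=\infty$ and $x/\infty=0$. Thus $c=0$ describes the final state, while $Q[\infty]=S_0$ and $R[\infty]=0$. Both $\underline R[c]$ and $\overline R[c]$ are nonincreasing in $c$.

**Exponential bounds.** For $v>0$ let $W_v(t,x)=e^{-v(x-vt)/(2d)}$. Call $v$ *admissible* if $R\le CW_v$ on $[0,\infty)\times\mathbb R$ for some constant $C$. Let $\gamma\in[0,\infty]$ be the infimum of the admissible $v$. Since $W_v(x/c,x)\to0$ as $x\to+\infty$ when $v<c$,

$$
R[c]=0\qquad\text{for }c>\gamma. \tag{6}
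$$

**Lemma 1 (upper bounds).** *Suppose that $Q[c]=\sigma$, where either $c=\infty$ or $\gamma+c^*(\sigma)<c<\infty$. Then*

$$
\overline R[0]\le\rho^*(\sigma)\qquad\text{and}\qquad\gamma\le c^*(\sigma).
$$

*Proof.* **Final size.** Let $t\to\infty$ in (5), and then $x\to+\infty$. Since $I^0+J$ is bounded and $I^0$ has compact support, the reverse Fatou lemma gives $\overline R[0]\le\overline J[0]$. In both cases of the hypothesis we have $R[c]=0$. So (3), with $\tau=x/c$ and $t\to\infty$, yields

$$
\overline R[0]\le\overline J[0]\le\sigma g(\overline R[0]).
$$

By (2), $\overline R[0]\le\rho^*(\sigma)$.

**Speed.** Suppose that $\gamma>c^*(\sigma)$. Choose $v\in(c^*(\sigma),\gamma)$, requiring also $\gamma+v<c$ if $c<\infty$. We show that $v$ is admissible, which is a contradiction.

First, for some constant $C_1$,

$$
R\big(t\wedge(x/c),x\big)\le C_1W_v(t,x)\qquad(t,x\ge0). \tag{7}
$$

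If $c=\infty$, the left side is zero. Otherwise there is an admissible $w$ with $v<w<c-v$. In the region $x\ge ct$,

$$
\frac{W_w}{W_v}=\exp\Big(-\frac{w-v}{2d}\,\big(x-(v+w)t\big)\Big)\le1,
$$

so $R\le C_1W_v$ there. This implies (7), because $W_v$ increases with $t$.

Put $q=\mu/\big(\mu+\frac{v^2}{4d}\big)$. Evaluating the Gaussian integral in the definition of $K$ gives

$$
KW_v=W_v\int_0^t\mu e^{-(\mu+v^2/(4d))s}\,ds\le qW_v .
$$

The inequality $v>c^*(\sigma)$ implies $a\sigma<1/q$, so we can fix $\beta\in(a\sigma,1/q)$. Choose $L>0$ such that $aQ(x/c,x)\le\beta$ and $I^0(x)=0$ for $x\ge L$. Then, for some constant $C_2$,

$$
I^0+J\le\beta R+C_2W_v\qquad\text{on }[0,\infty)\times\mathbb R. \tag{8}
$$

For $x\ge L$, this follows from (3) with $\tau=x/c$, from (7), and from $g(r)\le ar$. For $x<L$, it holds because $I^0+J$ is bounded and $W_v\ge e^{-vL/(2d)}$.

Let $M=qC_2/(1-q\beta)$, so that $q(\beta M+C_2)=M$. The function $D=(R-MW_v)^+$ is bounded. By (5) and (8),

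$$
R\le\beta KD+(\beta M+C_2)KW_v\le\beta KD+MW_v .
$$

Thus $D\le\beta KD$, and so $\|D(t)\|_\infty\le\beta\mu\int_0^t\|D(s)\|_\infty\,ds$. Gronwall's lemma gives $D=0$. Hence $v$ is admissible. ∎

**Lemma 2 (lower bound).** *Suppose that $Q[c]=\sigma$, where $0<c<c^*(\sigma)$. Then $\underline R[c]\ge\rho^*(\sigma)$.*

*Proof.* The function $m(v)=\underline R[v]$ is monotone, so it has a point of continuity $v\in(c,c^*(\sigma))$. We prove that

$$
m(v)\ge\sigma g(m(v))\qquad\text{and}\qquad m(v)>0 .
$$

By (2), these give $\underline R[c]\ge m(v)\ge\rho^*(\sigma)$.

**The inequality.** Let $w>v$. Since $Q(x/w,x)\ge Q(x/c,x)$ for $x\ge0$, (3) gives $\underline J[w]\ge\sigma g(m(w))$.

For fixed $(s,y)$ and large $x$, we have $x/v-s\ge(x-y)/w$. As $J$ is nondecreasing in time,

$$
\liminf_{x\to+\infty}J(x/v-s,\,x-y)\ge\underline J[w].
$$

Fatou's lemma in (5), with $t=x/v$, now gives $m(v)\ge\sigma g(m(w))$. Let $w\downarrow v$.

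**Positivity.** Since $v<c^*(\sigma)$, there are $\sigma'\in(0,\sigma)$ and $\omega>0$ such that

$$
\lambda:=\frac{v^2}{4d}+d\omega^2<\alpha\sigma'-\mu .
$$

Since $\mu g'(0)=\alpha$, there is $\eta>0$ such that $\mu\sigma'g(r)-\mu r>\lambda r$ for $0<r\le\eta$.

Choose $T>0$ such that $Q(x/c,x)\ge\sigma'$ for $x\ge vT$. Write $z=x-vt$ and consider the strip

$$
\Sigma=\{(t,x):\ t\ge T,\ 0\le z\le\pi/\omega\}.
$$

On $\Sigma$ we have $x\ge vT$ and $t\le x/c$, hence $Q\ge\sigma'$. By (3) and (4),

$$
\partial_tR-d\,\partial_{xx}R>\lambda R\qquad\text{at every point of $\Sigma$ where }R\le\eta. \tag{9}
$$

The function $\phi=\varepsilon e^{-vz/(2d)}\sin(\omega z)$ solves $\partial_t\phi-d\,\partial_{xx}\phi=\lambda\phi$. Choose $\varepsilon\in(0,\eta]$ so small that $\phi<R$ on the section $t=T$ of $\Sigma$. On the two sides of $\Sigma$ we have $\phi=0<R$.

If $\phi$ touched $R$ in $\Sigma$, a point of earliest contact would therefore be interior. At that point,

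$$
R=\phi\le\eta,\qquad \partial_t(R-\phi)\le0,\qquad \partial_{xx}(R-\phi)\ge0,
$$

which contradicts (9). Hence $R>\phi$ throughout $\Sigma$.

On the midline $z=\pi/(2\omega)$, the function $\phi$ is a positive constant and $t<x/v$. So $R(x/v,x)$ exceeds this constant for all large $x$, and $m(v)>0$. ∎

## 3. Proof of the theorem

We restore the indices, writing $Q_k$ and $\gamma_k$. The reflection $x\mapsto-x$ preserves (1) and the class of initial data, so it suffices to treat $x>0$.

Two facts follow from the definition of the propagation sequences. First, the speeds decrease, because $c_{i+1}\le c^*_{k_{i+1}}(S_{i-1})<c_i$. Second, if $p\ge1$, then (H) also holds for $i=p$. Indeed, for $k\in A_p$ we have $c_k^*(S_p)=0$, and $c_k^*(S_{p-1})<c_p$ by uniqueness of the maximizer.

We prove the following two statements by induction on $i=0,\dots,p$:

$$
R_{k_j}[c]=\rho_j\qquad\text{for }1\le j\le i\text{ and }0\le c<c_j, \tag{$\mathrm{F}_i$}
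$$

$$
\overline R_k[0]\le\rho_k^*(S_i)\quad\text{and}\quad\gamma_k\le c_k^*(S_i)\qquad\text{for }k\in A_i. \tag{$\mathrm{U}_i$}
$$

Statement $(\mathrm F_0)$ is empty, and $(\mathrm U_0)$ is Lemma 1 with $c=\infty$.

Let $1\le i\le p$ and assume both statements for $i-1$. By (H) and $(\mathrm U_{i-1})$, every $c\in(0,c_i)$ close enough to $c_i$ satisfies

$$
\gamma_k+c_k^*(S_i)<c\qquad\text{for all }k\in A_i. \tag{10}
$$

Fix such a $c$. Along this ray, $R_k[c]=0$ for $k\in A_i$ by (6), and $R_{k_j}[c]=\rho_j$ for $j<i$ by $(\mathrm F_{i-1})$. Therefore $Q_{k_i}[c]=S_{i-1}$. Lemma 2 and $(\mathrm U_{i-1})$ give, for every $c'\in[0,c]$,

$$
\rho_i\le\underline R_{k_i}[c]\le\underline R_{k_i}[c']\le\overline R_{k_i}[c']\le\overline R_{k_i}[0]\le\rho_i .
$$

Since $c$ can be taken arbitrarily close to $c_i$, this proves $(\mathrm F_i)$.

It follows that $Q_k[c]=S_i$ for every $k\in A_i$. By (10), Lemma 1 applies to these strains and gives $(\mathrm U_i)$. The induction is complete.

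The three assertions now follow from monotonicity in time.

1. Let $c>c_i$. By $(\mathrm U_{i-1})$ we have $\gamma_{k_i}\le c_i$, so $R_{k_i}[c]=0$. Hence
$$
\sup_{x>ct}R_{k_i}(t,x)\le\sup_{x>ct}R_{k_i}(x/c,x)\to0\qquad\text{as }t\to\infty .
$$

2. Let $0<c<c_i$. For $0<x<ct$,
$$
R_{k_i}(x/c,x)\le R_{k_i}(t,x)\le R_{k_i}(\infty,x).
$$
The two outer terms do not depend on $t$, and both tend to $\rho_i$ as $x\to+\infty$ by $(\mathrm F_p)$.

3. If $k\in A_p$, then $c_k^*(S_p)=0$, so $\rho_k^*(S_p)=0$. By $(\mathrm U_p)$, $R_k[0]=0$. ∎

## References

[D] O. Diekmann, *Thresholds and travelling waves for the geographical spread of infection*, J. Math. Biol. 6 (1978), 109–130.

[DN] R. Ducasse and S. Nordmann, *Propagation properties in a multi-species SIR reaction-diffusion system*, J. Math. Biol. 87 (2023); arXiv:2208.00445.

[GL] L. Girardin and K.-Y. Lam, *Invasion of open space by two competitors: spreading properties of monostable two-species competition–diffusion systems*, Proc. London Math. Soc. 119 (2019); arXiv:1803.00454.

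[K] A. Källén, *Thresholds and travelling waves in an epidemic model for rabies*, Nonlinear Anal. 8 (1984), 851–856.

[LWY] K.-Y. Lam, C.-H. Wu and X. Yu, *Invasion fronts in shifting habitats and competition systems: a Hamilton–Jacobi approach and nonlocal effects*, arXiv:2607.29001 (2026).

[T] H. R. Thieme, *Asymptotic estimates of the solutions of nonlinear integral equations and asymptotic speeds for the spread of populations*, J. Reine Angew. Math. 306 (1979), 94–121.

[TZ] H. R. Thieme and X.-Q. Zhao, *Asymptotic speeds of spread and traveling waves for integral equations and delayed reaction–diffusion models*, J. Differential Equations 195 (2003), 430–470.
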